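\documentclass[reqno, 12pt, a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{fullpage}
\usepackage[authoryear,comma,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\PNE}{\mathcal{E}}
\newcommand{\BRD}{\mathsf{BRD}}
\newcommand{\bRD}{\mathsf{bRD}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}

\title{``Better'' beats ``Best'' in five moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take a two-player game with $K$ strategies per player and i.i.d.\ continuous payoffs.
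Amiet, Collevecchio and Hamza proved that, with high probability, best-response dynamics cycles forever, while better-response dynamics finds a pure Nash equilibrium if the game has one.
We give a short, self-contained proof of their theorem, including its $O(1/K)$ error term.
Two union bounds show that, with high probability, if there is an equilibrium then every profile is within five improving moves of one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Two players can look for a pure Nash equilibrium (PNE) by revising their strategies one at a time.
Under best-response dynamics (BRD), the revising player takes the most profitable deviation.
Under better-response dynamics (bRD), that player takes a random profitable deviation.
Either process may miss an existing equilibrium by entering a \emph{trap}, a set of non-equilibrium profiles among which it circulates forever.
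\citet{ACH} discovered that, in a large random game with a PNE, this almost always happens to BRD and almost never to bRD.

The difficult half of their theorem concerns bRD.
Their proof sums over candidate traps, sorted by size and shape, and controls the sums with three extremal inequalities for products of factorials and two estimates based on Stirling's formula.
In this note, we show that traps need not be counted at all.
Call a profile \emph{high} if both of its payoffs are near the top of the distribution.
With high probability, every profile that is not high is within three improving moves of every PNE.
On the other hand, high profiles are so rare that two consecutive best responses cannot stay among them.
Each of these two facts is a single union bound, and together they give a path of at most five moves to a PNE.

\subsection{Related work}
The probability that a random two-player game has a PNE was computed by \citet{GGN}.
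Poisson limits for the number of equilibria are due to \citet{Powers} and \citet{RS}.
Since we need a rate, we repeat the classical inclusion--exclusion calculation in Proposition~\ref{pr:exist}.

Best responses define a random bipartite mapping on the rows and columns of the game.
This viewpoint is well known; see \citet{KLZ} and the references there.
\citet{Heinrich} found the exact probability that two-player BRD converges and showed that it is asymptotic to $\sqrt{\pi/K}$.
Section~\ref{se:best} uses the same birthday-problem argument as that paper and \citet{ACH}, arranged so that no product has to be evaluated.

A game in which every profile has an improving path to a PNE is called weakly acyclic under better responses.
Deducing convergence from such paths is a standard step, going back at least to \citet{Young}.
\citet{JSST1,JSST2} study the connectivity of random games with more players, and for two-player better responses they refer to \citet{ACH}.
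We know of no other proof of that case.

One idea below is taken from \citet[Lemma~5.1]{ACH}, who compare the best entries of a row with those of a second row in order to exclude traps with many profiles in one row.
Our Lemma~\ref{le:escape} is a version of this comparison with a payoff threshold in place of ranks, and is proved from scratch.
The new observation is that, after this comparison, only one configuration of three profiles remains to be excluded.

\section{Notation and Main results}

Let $K\ge2$ and $[K]\coloneqq\{1,\dots,K\}$.
At the profile $(i,j)\in[K]^2$, player~1 receives $Z_1^{i,j}$ and player~2 receives $Z_2^{i,j}$.
The $2K^2$ payoffs are i.i.d.\ with a continuous distribution function $F$.
Applying $F$ to all payoffs almost surely preserves their order, so we assume that they are distinct and uniform on $[0,1]$.

Player~1 chooses the row $i$, and so moves along columns; player~2 moves along rows.
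A \emph{line} is a row or a column.
An \emph{improving move} $\bs\to\bt$ is a change of strategy by one player that strictly increases that player's payoff.
It is a \emph{best-response move} if $\bt$ maximizes that payoff on the line.
A PNE is a profile with no improving move, and $\PNE_K$ is the set of all PNE.

\begin{definition}
The processes $\bRD$ and $\BRD$ start at $(1,1)$.
At each step, an independent fair coin selects a player, who passes the turn to the opponent if no improving move is available.
In $\bRD$, the player who has the turn makes a uniformly chosen improving move; in $\BRD$, that player makes the best-response move.
At a PNE the process stays put, and a process that reaches a PNE is said to \emph{converge}.
\end{definition}

The following is the main result of \citet[Theorem~2.3]{ACH}, with rates added to the two limits.

\begin{theorem}\label{th:main}
\
\begin{enumerate}
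\item $\PP(\BRD\text{ converges})\le 3/\sqrt K$. In particular, $\PP(\BRD\text{ does not converge})\to1$ as $K\to\infty$.
\item $\PP(\bRD\text{ converges})=1-{\rm e}^{-1}+O(1/K)$, and $\PP(\bRD\text{ converges}\mid\PNE_K\ne\varnothing)=1-O(1/K)$.
\end{enumerate}
\end{theorem}

\section{Best response dynamics: proof of Theorem~\ref{th:main} (1)}\label{se:best}

For a line $L$, let $\beta(L)$ be the best profile of $L$ for the player who moves along it, and let $f(L)$ be the other line through $\beta(L)$.
Then $\beta(L)$ is a PNE if and only if $f(f(L))=L$.
Different lines use disjoint sets of payoffs, so the $f(L)$ are independent, each uniform on the $K$ lines that cross $L$.

Let $L_0$ be the line through $(1,1)$ of the first player selected, and put $L_{t+1}=f(L_t)$.
A player who is already best responding cannot move, so $\BRD$ runs through $\beta(L_0),\beta(L_1),\dots$.
Let $T\ge2$ be the first index at which a line is repeated.
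From then on the lines go round the cycle just closed, so $\BRD$ converges if and only if $L_T=L_{T-2}$.

Given distinct $L_0,\dots,L_{t-1}$, the line $L_t$ is uniform on $K$ lines, of which exactly $\lfloor t/2\rfloor$ have already appeared, namely $L_{t-2},L_{t-4},\dots$.
Hence, for $t\geq 2$,
\[
\PP(T=t,\ L_t=L_{t-2})=\frac{\PP(T\ge t)}{K}=\frac{\PP(T=t)}{\lfloor t/2\rfloor}.
\]
Set $m=\lceil\sqrt K\,\rceil$.
Summing the middle expression over $2\le t<2m$ and the last one over $t\ge 2m$ gives
\[
\PP(\BRD\text{ converges})\le\frac{2m-2}{K}+\frac1m\le\frac3{\sqrt K}.
\]

\section{Combinatorial bounds}

Part (2) of the theorem needs two counts. The first concerns the existence of equilibria.

\begin{proposition}\label{pr:exist}
$\bigl|\PP(\PNE_K=\varnothing)-{\rm e}^{-1}\bigr|\le {\rm e}/K$.
\end{proposition}

\begin{proof}
No two PNE share a line.
There are $\binom Kr^2r!$ sets of $r$ profiles with distinct rows and distinct columns.
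Each consists of PNE with probability $K^{-2r}$, as this prescribes $f$ on $2r$ lines.
By inclusion--exclusion,
\[
\PP(\PNE_K=\varnothing)=\sum_{r\ge0}\frac{(-1)^r}{r!}\,q_r,
\qquad\text{where } q_r\coloneqq\prod_{j=0}^{r-1}\Bigl(1-\frac jK\Bigr)^2 .
\]
We have $0\le 1-q_r\le r(r-1)/K$: for $r\le K$ because $\prod(1-x_j)\ge1-\sum x_j$ when $x_j\in[0,1]$, and for $r>K$ because $q_r=0$.
So the series differs from ${\rm e}^{-1}$ by at most $\sum_{r\geq 0} r(r-1)/(K\,r!)={\rm e}/K$.
\end{proof}

Now fix $\eps\in(0,1)$, and call a profile \emph{high} if both of its payoffs exceed $1-\eps$.
A \emph{corner} is a set of three profiles $(i,j),(i,j'),(i',j')$ with $i\ne i'$ and $j\ne j'$.

\begin{proposition}\label{pr:corner}
With probability at least $1-K^4\eps^6$, every corner contains a profile that is not high.
\end{proposition}

\begin{proof}
There are at most $K^4$ corners, and the six payoffs of a given corner all exceed $1-\eps$ with probability $\eps^6$.
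\end{proof}

\section{Better response dynamics: proof of Theorem~\ref{th:main} (2)}

We first deal with profiles that are not high.

\begin{lemma}\label{le:escape}
With probability at least $1-2K^2{\rm e}^{-K\eps/2}$, every PNE can be reached from every profile that is not high in at most three improving moves.
\end{lemma}

\begin{proof}
Given distinct rows $i$ and $a$, call the column $k$ a \emph{bridge} from $i$ to $a$ if
\[
Z_2^{i,k}>1-\eps\qquad\text{and}\qquad Z_1^{a,k}>Z_1^{i,k}.
\]
Each column is a bridge with probability $\eps/2$, independently of the other columns.
So there is no bridge from $i$ to $a$ with probability $(1-\eps/2)^K\le{\rm e}^{-K\eps/2}$.
Define bridges between columns in the same way, with the players exchanged.
By a union bound, with the stated probability every ordered pair of distinct parallel lines has a bridge.

Assume that this is so.
Let $(a,b)$ be a PNE, and let $(i,j)$ be a profile that is not high; by symmetry, suppose that $Z_2^{i,j}\le1-\eps$.
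Any profile of row $a$ other than $(a,b)$ has an improving move to $(a,b)$, so we may take $i\ne a$.
If $k$ is a bridge from $i$ to $a$, then
\[
(i,j)\to(i,k)\to(a,k),
\]
since $Z_2^{i,k}>1-\eps\geq Z_2^{i,j}$ and $Z_1^{a,k}>Z_1^{i,k}$.
At most one further move leads to $(a,b)$.
\end{proof}

\begin{theorem}\label{th:five}
With probability $1-O(1/K)$, either $\PNE_K=\varnothing$, or from every profile some PNE can be reached in at most five improving moves.
\end{theorem}

\begin{proof}
Take $\eps=K^{-5/6}$.
The conclusions of Proposition~\ref{pr:corner} and Lemma~\ref{le:escape} both hold outside an event of probability at most
\[
\frac1K+2K^2\exp\bigl(-K^{1/6}/2\bigr)=O(1/K).
\]
Assume that they hold and that $\PNE_K\neq\varnothing$.
From any profile, make two best-response moves, stopping early if a PNE is met.
If none is met, the two moves are made by different players, so the three profiles visited form a corner.
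One of them is not high, and from it a PNE is at most three moves away.
\end{proof}

We can now finish the proof of Theorem~\ref{th:main} (2).
Fix a game in which every profile is within five improving moves of a PNE.
At each step, $\bRD$ makes any given available improving move with probability at least $1/(2K)$.
Thus, whatever its past, it reaches a PNE within the next five steps with probability at least $(2K)^{-5}$, and so it converges almost surely.
Since convergence requires $\PNE_K\ne\varnothing$, Theorem~\ref{th:five} yields
\[
\PP(\bRD\text{ converges})=\PP(\PNE_K\ne\varnothing)-O(1/K).
\]
Both claims now follow from Proposition~\ref{pr:exist}. \qed

\begin{remark*}
On the way to their main result, \citet[Theorem~5.2]{ACH} show that a $\bRD$-trap and a PNE coexist with probability $O(K^{-3+\delta})$ for every $\delta>0$.
This is not needed above, but Lemma~\ref{le:escape} gives a stronger bound if we count cycles instead of corners.

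No PNE can be reached from a trap.
So if the conclusion of the lemma holds and $\PNE_K\ne\varnothing$, every profile in a trap is high.
Best responses started in the trap stay there and, as in Section~\ref{se:best}, end in a cycle of $r\ge2$ distinct rows and $r$ distinct columns.
Consecutive lines of this cycle meet in $2r$ distinct profiles, all high.
There are at most $K^{2r}$ possible cycles, so the probability of coexistence is at most
\[
2K^2{\rm e}^{-K\eps/2}+\sum_{r\ge2}K^{2r}\eps^{4r}.
\]
For large $K$ and $\eps=12(\ln K)/K$, this is $O\bigl(K^{-4}(\ln K)^8\bigr)$.
\end{remark*}

\end{document}
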